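# ON CHAOS AND FRACTAL BASIN BOUNDARIES IN A NON-IDEAL MAGNETIC HARVESTER WITH SHAPE MEMORY ALLOY: AN ANALYTICAL PROOF AT THE REPORTED PARAMETERS

Claude

*Autonomous unpublished manuscript*

**Abstract:**

Simulations by Ribeiro et al. indicate fractal basins of attraction in a magnetic harvester with a shape memory spring and a non-ideal motor. We study the same third-order model, with the same coefficients, using no small parameter and no numerical integration. For all motor parameters $(a_0,f_0)\in[0,1]\times[0.033,0.04]$ we prove that there is a topological horseshoe with entropy at least $\log 2$ per forcing period. This rectangle contains all three cases tabulated by those authors. For a range that contains their most uncertain case, we also prove that two attractors exist whose basins have a fractal common boundary, so that the uncertainty exponent is less than 1.

## 1- INTRODUCTION AND REMARKS ON EARLIER WORK

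A bistable harvester can settle into different motions under the same excitation. The uncertainty exponent $\alpha$ measures how hard the outcome is to predict: the fraction of initial conditions whose fate is undecided at resolution $\varepsilon$ scales as $\varepsilon^\alpha$, and $\alpha=1$ for a smooth basin boundary [1].

Ribeiro et al. [2] added a non-ideal motor to the shape memory harvester of [3]. From grids of trajectories they estimated $\alpha=0.0521$, $0.1928$ and $0.0713$ at $(a_0,f_0)=(0,0.0396)$, $(0.5,0.0375)$ and $(1,0.0336)$. A finite grid cannot show that the structure continues at all scales. Recent studies of horseshoes and basins in double-well oscillators [4,5] also rely on computation.

The available proofs of chaos do not cover this system. Melnikov's method explains horseshoes and fractal boundaries in double wells [6,7] and has been applied to harvesters [8], but it requires an unspecified smallness of damping and forcing. Adiabatic theory [9,10] likewise requires sufficiently slow forcing. The construction in [11] uses forcing close to a step function. Computer-assisted proofs reach physical parameters for planar pendulum equations [12,13]. The closest work in method is that of Ai and Hastings [14], who proved chaos by shooting on an explicit parameter range for an undamped Duffing equation.

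The aim of this paper is to give a proof for the damped harvester with its circuit attached. From [14], and from Ważewski's principle behind it, we take the idea of shooting in a strip that solutions cannot touch from inside. From adiabatic theory we take the mechanism: a shrinking well expels a trajectory and a growing well captures it. Our contribution is a set of differential inequalities that establish both effects at the actual coefficients. Section 2 presents the model. Section 3 states the results and then treats excursions, the horseshoe and the basins.

## 2. THE MATHEMATICAL MODEL AND ITS RESCALING

Eq. (7) of [2], with the parameters of its Table (1), is

$$\dot x_1=x_2,\qquad \dot x_3=-Xx_3+x_2,$$
$$\dot x_2=-0.1x_2+0.5x_1+1300x_1^3-4.7\cdot10^5x_1^5-\beta x_3+f_0\cos(\omega t+a_0\sin\omega t),\tag{1}$$

where $\omega=0.1492$, $\beta=0.0113$ and $X=0.0867$. The period is $T=2\pi/\omega=42.112\ldots$ We assume throughout that $0\le a_0\le1$ and $A=20f_0\in[0.66,0.8]$.

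Put $u=-20x_1$, $p=\dot u$, $w=u+20x_3$ and $F=A\cos(\omega t+a_0\sin\omega t)$. Then

$$\dot p=g(u)-h-0.1p,\qquad \dot w=X(u-w),\qquad h=F-\beta w,\tag{2}$$

with $g(u)=0.4887u+3.25u^3-2.9375u^5$. Write $\Phi(u)=\int_0^ug$ and $k=-g'$. The function $g$ increases on $[-0.84,0.84]$ and is concave for $u\ge0.58$. Every decimal estimate below comes from evaluating elementary functions.

| $u$ | 0.3 | 0.75 | 0.85 | 1 | 1.1 | 1.15 | 1.19 | 1.34 | 1.6 |
|---|---|---|---|---|---|---|---|---|---|
| $g$ | 0.2272 | 1.0405 | 1.1079 | 0.8012 | 0.1324 | −0.4035 | −0.9516 | −4.2165 | −16.708 |
| $\Phi$ | 0.02822 | 0.30739 | 0.41603 | 0.56727 | 0.61792 | 0.61178 | 0.58506 | 0.22404 | −2.2635 |

**Tab. (1): Rounded values of $g$ and $\Phi$.**

Let $b=0.75$, and call $|u|\le b$ *the strip*. While $-b\le u\le1.6$ and $-b\le w\le1.1$, we have

$$-0.013\le h-F\le0.009,\qquad|\dot h-\dot F|\le0.0024.\tag{3}$$

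This range of $w$ is preserved while $u$ is in the strip. Since $g(b)>|h|$, a solution cannot touch $u=\pm b$ from inside with $p=0$. Every exit from the strip is therefore transversal.

The force $F$ decreases on $[0,T/2]$ and is symmetric about $T/2$. Write $F=A\cos\psi$ with $\psi=2\pi-\omega t-a_0\sin\omega t$. Then

$$F(T/2\pm s)\le-A\cos\omega s\quad(0\le s\le6),\qquad 0\le-\dot\psi\le2\omega,$$
$$-\dot\psi\ge\omega(1+a_0\cos\psi)\quad(0\le\psi\le\pi/2).\tag{4}$$

Let $r(u)=g(u)-1.82u$. Its positive critical points are near $0.4384$ and $0.6868$, with values $-0.3574$ and $-0.3103$. Hence

$$|r|\le0.358\ \text{ on the strip},\qquad r\le-0.31\ \text{ on }[0.3,b].\tag{5}$$

Eq. (2) gives the identities

$$\tfrac{d}{dt}(p-1.3u)=-1.4(p-1.3u)+r-h,\qquad \tfrac{d}{dt}(p+1.4u)=1.3(p+1.4u)+r-h.\tag{6}$$

Suppose a solution stays in the strip on $[t_1-12,t_1]$ and exits at $u=b$ at time $t_1$ with speed $p_1$. At some moment of the first time unit $|p|\le1.5$, and from then on $|p-1.3u|\le2.5$. The first identity gives

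$$p_1=0.975+\int_0^{11}e^{-1.4\tau}\,[r(u)-h](t_1-\tau)\,d\tau+\vartheta,\qquad|\vartheta|<10^{-6}.\tag{7}$$

In particular, $p_1<1.82$.

## 3. ANALYTICAL RESULTS

Let $I_n=[6+nT,\,6+(n+1)T]$. A solution has *symbol 0* on $I_n$ if it stays in the strip. It has *symbol 1* if it leaves the strip exactly once, passes $u=1.15$, and returns.

As in [2], initial conditions are taken in the plane $x_3=0$, at $t=0$. We use the parallel segments

$$S_c=\{u=w=\sigma,\ p=\sigma+c:\ |\sigma|\le b\},\qquad|c|<b.$$

They lie inside the window $|x_1|,|x_2|\le0.08$ of [2].

**Theorem 1.** *Let $(a_0,f_0)\in[0,1]\times[0.033,0.04]$.*

*(a) On each $S_c$, every sequence in $\{0,1\}^{\mathbb N}$ is realized by some initial condition.*

*(b) The period map has a compact invariant set on which it is semiconjugate to the full shift on two symbols. Its topological entropy there is at least $\log2$.*

*(c) The initial conditions in (a) form a subset of the plane with Hausdorff dimension greater than $1.005$.*

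By an *attractor* we mean the maximal invariant set in a compact region that the period map sends into its interior. Its basin is open.

**Theorem 2.** *Let $a_0=0$ and $f_0\in[0.0395,0.04]$. There are two attractors whose motions stay in $x_1<-0.032$ and in $x_1>0.032$, respectively. In the plane $x_3=0$, the common boundary of their basins has Hausdorff dimension greater than $1.005$. For all small $\varepsilon$, the fraction of discs of radius $\varepsilon$ in the window that meet both basins is at least $\varepsilon^{0.995}$. Thus $\alpha\le0.995$.*

### 3.1 ANALYSIS OF ONE EXCURSION

After an exit at $u=b$ at time $t_1$, define

$$\Psi=\Phi(u)-\Phi(b)-h(u-b),\qquad E=\tfrac12p^2-\Psi,\qquad\text{so that}\quad\dot E=\dot h\,(u-b)-0.1p^2.\tag{8}$$

**Lemma 1 (duration).** *Let $(E_0,d,\Delta)$ be $(0.03,1.15,4)$, $(0.1,1.15,2.6)$ or $(0.13,1.19,2.6)$. Suppose that, until the return to $b$ or until time $t_1+\Delta$, we have $g(d)\le h\le0.809$, and $E\ge E_0$ whenever $u\le d$. Then $u$ rises to a single maximum above $d$ and falls back to $b$, with $p<0$, at a time $t_2<t_1+\Delta$.*

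*Proof.* For $u\ge b$ the function $\Psi$ first increases and then decreases in $u$. Divide $[0.75,1.19]$ at $0.85$, $1.1$ and $1.15$. By Tab. (1), $\Psi$ is at least $0$, $0.027$, $-0.02$ and $-0.079$ on the four pieces. So $p\ne0$ on $[b,d]$, and each passage through this interval takes at most

$$\frac{0.1}{\sqrt{2E_0}}+\frac{0.25}{\sqrt{2E_0+0.054}}+\frac{0.05}{\sqrt{2E_0-0.04}},$$

plus $0.04/\sqrt{2E_0-0.158}$ when $d=1.19$.

While $y=u-d>0$, concavity gives $\ddot y+0.1\dot y\le-k(d)y$. Hence every critical point is a maximum. By Sturm comparison, this stage lasts at most $\pi/\sqrt{k(d)-0.0025}$. With $k(1.15)>12.305$ and $k(1.19)>12.305+2.85$, the three totals are below $3.91$, $2.59$ and $2.56$. ∎

Call a solution *admissible* if $-b\le w(6)\le1.1$, its first exit after $t=6$ is at $u=b$ at a time $t_1\in[T/2-3,T)$, and $h_1:=h(t_1)\le0.2$. Then $F(t_1)\le0.213$, so

$$\psi(t_1)\ge\psi_*:=\arccos(0.213/0.66)>1.242,\qquad T-t_1>4.16.\tag{9}$$

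**Lemma 2 (return).** *An admissible solution makes one excursion, with maximum in $(1.15,1.6)$, and re-enters the strip transversally at a time $t_2<t_1+4$. The bound $w\le1.1$ is preserved. If $h_1\le-0.38$, then $t_2<t_1+2.6$.*

*Proof.* We argue by continuation in time. While the hypotheses of Lemma 1 hold, $u$ rises once and falls once. It stays below $1.6$, because

$$\tfrac12(1.82)^2+\Phi(1.6)-\Phi(b)+0.813\cdot0.85<0.$$

Twelve time units in the strip give $w(t_1)<0.875$. Hence $w\le1.6-0.725e^{-4X}<1.1$, and Eq. (3) applies.

Let $M$ be an upper bound for $\Psi$ during the excursion. Let $D(t)=\int_{t_1}^t\dot h_-$ be the accumulated decrease of $h$. The quantity $N=\sqrt{2(E+M+0.85D)}$ satisfies $N\ge|p|$, and so $\dot N\ge-0.1|p|$ by Eq. (8). The distance travelled is at most $1.7$. Therefore

$$E\ge\tfrac12\Big(\sqrt{p_1^2+2M}-0.17\Big)^2-M-0.85D.\tag{10}$$

To bound $p_1$ from below by Eq. (7), we bound the past values of $h$.

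- If $h_1\ge0.1$, then $h(t_1-\tau)\le\max(0.2-0.09\tau,\,0.009)$. Indeed, $\dot F\ge\omega\sqrt{0.66^2-F^2}>0.093$ while $0\le F\le0.213$.
- If $h_1\ge-0.38$, then $t_1>T/2+6$ by Eq. (4). So $F(t_1-\tau)\le F(t_1)$, and $h(t_1-\tau)\le h_1+0.0024\tau$.
- If $h_1\le-0.38$, then $h(t_1-\tau)\le-0.358$ for $\tau\le3$, and $h\le0.809$ earlier.

In the first two cases $F$ increases on $[t_1,t_1+4]$, so $D\le0.0096$ and $h\ge h_1-0.0096>g(1.15)$. In the third case $D\le0.8(1-\cos3\omega)+0.0096$ and $h\ge-0.813>g(1.19)$. Maximizing $\Psi$ at the lowest value of $h$ gives Tab. (2).

| $h_1$ | $p_1>$ | $M$ | $D\le$ | $E>$ |
|---|---|---|---|---|
| $[0.1,0.2]$ | 0.619 | 0.28 | 0.0096 | 0.032 |
| $[0,0.1]$ | 0.646 | 0.32 | 0.0096 | 0.04 |
| $[-0.38,0]$ | 0.718 | 0.47 | 0.0096 | 0.05 |
| $\le-0.38$ | 0.96 | 0.64 | 0.09 | 0.14 |

**Tab. (2): Bounds from Eqs. (7) and (10).**

These bounds strictly exceed $E_0=0.03$ in the first three rows and $E_0=0.13$ in the last. The hypotheses of Lemma 1 therefore persist until the return. ∎

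**Lemma 3 (rebound).** *An admissible solution with $t_1=T/2-3$ next leaves the strip at $u=b$, before time $T/2+6$.*

*Proof.* Put $\gamma=-F(t_1)\in[0.594,0.8]$. Then $h\ge-\gamma-0.013$ on $[6,t_1]$, and $h\le-\gamma+0.009\le-0.585$ on $[t_1,T/2+3]$.

By Lemma 2, $t_2<T/2-0.4$. Since $F$ decreases until then, the term $\dot h(u-b)$ adds less than $0.006$ to $E$. After $t_2$, a force $g-h\ge0.357$ opposes the motion on $[-0.3,b]$. So within $2.43$ time units the solution either stops or reaches $u=-0.3$.

Suppose it reaches $-0.3$. On the way,

$$\tfrac12p^2\ge\Phi(u)-\Phi(0.3)+0.585(u+0.3).$$

Thus $|p|\ge0.83$ on $[0.3,b]$, and $E(t_2)\ge0.893$. It follows that $|p|\ge1.33$ on both passages through $[b,1.19]$. Damping has then removed at least $0.1(0.45\cdot0.83+0.88\cdot1.33)>0.154$ since $t_1$.

On the other hand, $|p|\le0.125$ at some time in $[6,t_1]$. Integrating from the last time at which $p=0.125$ gives

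$$\tfrac12p_1^2\le0.008+0.103+\int_{-0.3}^b(g+\gamma+0.013)\,du.$$

Here $0.103$ bounds $\int_s^{-0.3}(g+0.813)\,du$ for $s\in[-b,-0.3]$; the maximum is near $s=-0.622$. At $u=-0.3$ we obtain

$$\tfrac12p^2\le0.008+0.103+0.022\cdot1.05+0.006-0.154<0,$$

a contradiction.

So the solution stops at some $u>-0.3$ before time $T/2+2.1$. Until $T/2+6$ we have $h\le-0.4$, and hence $\dot p\ge0.17-0.1p$. In $3.9$ time units this produces a displacement greater than $1.1$, so the solution exits at $b$. ∎

**Lemma 4 (passage to the other side).** *An admissible solution with $h_1=0.2$ next leaves the strip at $u=-b$, before time $T+5$.*

*Proof.* Let $\tau=t-t_1$. We have $0.191\le F(t_1)\le0.213$ and $p_1>0.619$.

*Step 1: the force.* We claim that $\dot F+0.1F\ge0.113$ for $0\le\tau\le2.6$. In this range $\psi\ge1.242-0.388(1+a_0)\ge0.466$, and Eq. (4) gives three cases.

- If $\psi\ge1.277$, the sum is at least $0.191(\omega\tan\psi+0.1)$.
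- If $0.69\le\psi\le1.277$, it is at least $0.66(\omega\sin\psi+0.1\cos\psi)$.
- If $\psi<0.69$, then $a_0>0.42$, and it is at least $0.66(1.32\,\omega\sin\psi+0.1\cos\psi)$.

The first bound is increasing and the others are concave, so the endpoint values prove the claim. Consequently $\dot h+0.1h\ge0.1093$. Also $h$ is increasing, so $h\ge0.2$ and $\Psi\le0.25$.

We also need the bound

$$h\ge\eta(\tau):=0.2+0.09\tau-0.004\tau^2\qquad(0\le\tau\le5.5).\tag{11}$$

While $F$ rises, $\dot F\ge\omega\sqrt{(0.66^2-F^2)_+}$. Comparison gives $F-F(t_1)\ge0.66\cos(\psi_*-\omega\tau)-0.213$. This remains true past the maximum of $F$, since there $|\psi|<0.4<\psi_*-5.5\omega$. Therefore

$$h-\eta\ge0.66\cos(\psi_*-\omega\tau)-0.213-0.0924\tau+0.004\tau^2.$$

The right side vanishes at $0$ and is positive at $5.5$. Its derivative is concave and positive at $0$. This proves Eq. (11).

*Step 2: the return speed.* Let $W=E+(u-b)p/30$. Direct differentiation gives

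$$\dot W+\tfrac2{15}W=(u-b)\Big[\dot h+0.1h-\frac{R(u)}{30}+\frac p{900}\Big],\qquad R=4\,\frac{\Phi(u)-\Phi(b)}{u-b}-g(u).$$

The function $(u-b)R$ vanishes at $b$. Its second derivative on $[b,1.6]$ is

$$0.9774+u(14.625-44.0625u^2+29.375u^3)\ge0.9774-0.0625u>0.$$

So $R$ is increasing, and $R\le3.652$ on $(b,1.34]$.

Put $V=0.619-0.055\tau$. Initially $W>V^2/2$. Suppose $W=V^2/2$ at a first time $\tau\le2.6$ during the excursion. We have

$$\tfrac12\Big(p+\frac{u-b}{30}\Big)^2=W+\Psi+\frac{(u-b)^2}{1800}.$$

Since $\Psi<-0.2$ for $u\ge1.34$, this forces $u<1.34$ and $|p|<1$. Thus

$$\dot W\ge-V^2/15-0.0081>-0.055V=\tfrac{d}{dt}(V^2/2),$$

where we used $0.476\le V\le0.619$. This is impossible at a first contact.

Hence $W>V^2/2>0.113$. If $E\le0.1$ at a point with $u\le1.15$, then $|p|<0.84$ and $W<0.112$, a contradiction. Lemma 1 now gives a return at some $\tau_2<2.6$, with

$$p(\tau_2)\le-(0.619-0.055\tau_2).$$

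During the excursion $p^2/2\le1.66+0.85\cdot0.61+0.25$, and the distance covered exceeds $0.8$. So $\tau_2>0.35$, and $\eta>g(0.3)$ on $[\tau_2,5.5]$.

*Step 3: crossing the barrier.* Define

$$K=\frac{0.31+\eta}{1.3}+\frac{\dot\eta}{1.3^2}+\frac{\ddot\eta}{1.3^3}\approx0.44192+0.064497\tau-0.003077\tau^2,$$

and $Z=p+1.4u-K$. By Eqs. (5), (6) and (11), $\dot Z\le1.3Z$ while $u\in[0.3,b]$ and $\tau\le5.5$. Moreover,

$$Z(\tau_2)\le-(0.01092+0.009497\tau_2-0.003077\tau_2^2)\le-0.0148\,e^{1.3(\tau_2-2.6)}.$$

Since $K<0.704$, it follows that

$$\dot u+1.4u\le0.704-0.0148\,e^{1.3(\tau-2.6)}.$$

This excludes an exit at $b$. If $u\ge0.3$ until $\tau=5.5$, integration over $[2.6,5.5]$ gives $u<0.28$ at that time, a contradiction. So $u$ reaches $0.3$ earlier with $p\le0$. It keeps decreasing, because $h>g(0.3)$.

*Step 4: the exit.* By Eqs. (4), (9) and (11), $h$ is at least $0.49$ on $[5.5,6.5]$, at least $0.34$ on $[6.5,7.5]$, and at least $-0.013$ on $[7.5,9]$.

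- On the first interval $\dot p\le-0.26-0.1p$. At its end $u\le0.175$ and $p\le-0.247$.
- On the second $\dot p\le-0.23-0.1p$. At its end $u\le-0.17$ and $p\le-0.44$.
- On the third $g-h\le-0.08$, so $p\le-0.44$ persists.

Thus $u$ reaches $-b$ before $\tau=9$, and $t_1+9<T+5$. ∎

### 3.2 PARAMETER RECTANGLE ANALYSIS - APPEARANCE OF A HORSESHOE

Fix $S_c$. Call a closed interval of $\sigma$ *crossing at time $t$* if, at that time:

- all its solutions have $-b\le w\le1.1$;
- its interior solutions have $|u|<b$;
- its two end solutions are leaving the strip on opposite sides.

The whole segment is crossing at $t=0$.

**Shooting principle.** Suppose an interval of solutions is in the strip at continuously varying times before $\bar t$, with $-b\le w\le1.1$. Suppose also that its end solutions next exit on opposite sides before $\bar t$. Then some subinterval stays in the strip until $\bar t$ and is crossing at $\bar t$.

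To see this, note that transversality makes finite exit times continuous and the exit side locally constant. The parameters that exit by time $\bar t$ on the right and on the left form two disjoint closed sets. Take a gap with one end in each. Both ends exit exactly at $\bar t$, as required.

The same argument shows that, as we move inward from either end of a crossing interval, exits occur on that side at every later time.

*Proof of Theorem 1.* (a) Shooting gives an interval $J$ that is crossing at $t=6$. It also gives $J_0\subset J$ that has symbol 0 on $I_0$ and is crossing at $T+6$.

Now move inward from the end of $J$ that exits at $b$, until the exit time first equals $T$. Let $\sigma'$ be the last parameter on the way with exit time $T/2-3$. The value of $h$ at exit is negative at $\sigma'$, and exceeds $0.2$ when the exit time is $T$. Let $\sigma''$ be the first parameter after $\sigma'$ at which it equals $0.2$.

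All solutions between $\sigma'$ and $\sigma''$ are admissible. By Lemma 2 they re-enter the strip at continuously varying times. By Lemmas 3 and 4, the two end solutions then exit on opposite sides before $T+6$. Shooting gives $J_1\subset J$ that has symbol 1 on $I_0$ and is crossing at $T+6$.

The intervals $J_0$ and $J_1$ are disjoint. By periodicity the construction repeats in each, giving nested intervals $J_{s_0\ldots s_n}$. Their intersection realizes the sequence $s$.

(b) The solutions just constructed remain in a fixed compact set $Q$. Indeed $u$ and $w$ are bounded, and then Eq. (2) bounds $p$. Consider the states at $t=6$ whose solutions stay in $Q$ for all real $t$ and have $\max u\le b$ or $\max u\ge1.15$ on each $I_n$, $n\in\mathbb Z$.

These states form a compact invariant set. The two alternatives define a continuous coding that commutes with the shift. It is onto, by (a), time translation and compactness.

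(c) For two constructed solutions, $u\in[-b,1.6]$, where $-71<g'<2.11$. Let $\rho^2=36\,\delta u^2+\delta p^2+\delta w^2$ measure their difference. Eq. (2) gives

$$\dot\rho\le\Big(\frac{38.11}{12}+\frac\beta2+\frac X{12}\Big)\rho\le3.19\rho.$$

If their codes first differ on $I_n$, then $|\delta u|\ge0.4$ at some time in $I_n$. Hence $|\delta\sigma|\ge Ce^{-3.19nT}$ for a constant $C>0$.

Give $\{0,1\}^{\mathbb N}$ the metric $2^{-n}$, in which it has dimension 1. The coding is then Hölder continuous with exponent

$$\nu=\frac{\log2}{3.19\,T}>0.0051.\tag{12}$$

So the coded subset of each $S_c$ has dimension at least $\nu$.

We now use the slicing theorem [15, Ch. 7]: if the sections of a plane set by an interval of parallel lines all have dimension at least $\nu$, then the set has dimension at least $1+\nu$. This proves (c). ∎

### 3.3 ANALYSIS OF THE TWO BASINS

Here $a_0=0$ and $A\in[0.79,0.8]$. For $h\le0.8012$, let $m\ge1$ be the instantaneous bottom of the well, defined by $g(m)=h$. Put

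$$z=u-m,\quad q=\dot z+0.05z,\quad U(z,m)=\Phi(m)-\Phi(m+z)+g(m)z,$$
$$H=\tfrac12q^2+U,\qquad Y=2U-zU_z.$$

With $k$ and $k'$ evaluated at $m$, we have $\dot m=-\dot h/k$ and

$$\dot H=-0.1H+0.05Y+\dot m\,U_m+\xi q,\qquad \xi=0.0025z+\frac{\ddot h+0.1\dot h}{k}+\frac{\dot h^2k'}{k^3}.\tag{13}$$

For $0<a\le m-0.65$, and for $G=Y$ or $G=U_m$, we claim that

$$G(z)\le\frac{G(-a)}{U(-a)}\,U(z)\qquad(z\ge-a).\tag{14}$$

The second derivatives in $z$ of $U$, $U_m$ and $Y$ are $k(u)$, $k'(u)$ and $-zk'(u)$. Here $k'>0$, so $U_m\ge0$ and $\lambda=G(-a)/U(-a)>0$. The factorization $k\approx14.6875(u^2-0.7107)(u^2+0.0468)$ shows that $k'/k$ decreases where $k>0$.

Therefore $(G-\lambda U)_{zz}$ changes sign only once, from positive to negative. Since $G-\lambda U$ has a zero at $-a$ and a double zero at $0$, the change occurs in $(-a,0)$. Concavity to its right and convexity to its left give Eq. (14).

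**Lemma 5 (trapping).** *At $t=1$, the region*

$$\mathcal T=\{-0.8\le w\le1.4,\ \ z\ge-0.345,\ \ H\le U(-0.345,m)\}$$

*is mapped into its interior after one period. Meanwhile $u\ge0.655$.*

*Proof.* We again argue by continuation. In both stages below, $H\le0.48$, $u\ge0.655$ and $z\ge-0.431$. These imply $u<1.4$, $|p|<1.03$ and $-0.8\le w\le1.4$, with $w>0.39$ for $t\ge20.8$. Hence $m\in[1,1.181]$, $|\beta\dot w|\le0.0022$ and $|\beta\ddot w|\le0.0012$. Also

$$|\ddot h+0.1\dot h|\le A\omega\sqrt{\omega^2+0.01}+0.00142<0.0229.$$

Since $k\ge4.448$, we get $\xi>-0.0063$. For the upper bound there are two cases.

- If $m\le1.06$, then $F>0.448$, $|\dot h|<0.102$ and $\ddot F+0.1\dot F<0$. With $k'/k^3<0.446$, the three terms of $\xi$ are at most $0.001$, $0.0004$ and $0.0047$.
- If $m\ge1.06$, then $k>7.09$, $k'/k^3<0.138$ and $|\dot h|<0.122$. The terms are at most $0.0009$, $0.0033$ and $0.0021$.

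Thus $\xi^2<4\cdot10^{-5}$.

*Stage 1: $1\le t\le20.8$.* Here $\dot F<-0.004$, so $\dot m>0$. Let $a=0.345e^{-0.04(t-1)}$, and write

$$U_a=U(-a,m),\qquad Y_a=Y(-a,m),\qquad P_a=2U_a-Y_a=a\,[g(m-a)-g(m)].$$

We show that the conditions $z\ge-a$ and $H\le U_a$ persist. They can fail only through a contact $H=U_a$. There Eq. (14) gives $U_m\le U_m(-a)$ and $Y\le Y_a(1-q^2/2U_a)$. Completing the square in $q$ in Eq. (13), we find

$$\tfrac{d}{dt}(H-U_a)\le-0.01P_a+10\,\xi^2U_a/Y_a.$$

This is negative if $1/P_a+1/Y_a<50$.

Now $Y_a=\int_0^ax(a-x)k'(m-x)\,dx$ increases in $a$ and in $m$. The function $P_a$ increases in $m$ and is log-concave in $a$. So endpoint evaluations suffice, and they are given in Tab. (3). In its last row $t>12$, so $F<0$ and $m\ge1.1$.

| $a$ | $m\ge$ | $P_a\ge$ | $Y_a\ge$ | $1/P_a+1/Y_a<$ |
|---|---|---|---|---|
| $[0.29,0.345]$ | 1 | 0.0269 | 0.084 | 49.1 |
| $[0.22,0.29]$ | 1 | 0.051 | 0.043 | 43 |
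| $[0.156,0.22]$ | 1.1 | 0.134 | 0.027 | 45 |

**Tab. (3): Verification of the first stage.**

It follows that $H(20.8)\le U(-0.157,1.181)<0.137$.

*Stage 2: $20.8\le t\le T+1$.* Let $U_b=U(b-m,m)$. We show that $u>b$ and $H<U_b$ persist.

The mean of $g$ over $[b,m]$ is below $1.04<g(b)$, so $Y\le U$ at $u=b$. By Eq. (14), $Y\le U$ and $U_m\le k(m)(m-b)$ throughout the region. Eq. (13) gives

$$\dot H\le-0.05H-0.025q^2+\xi q+0.431\,\dot h_-\le-0.05H+0.0004+0.431\,\dot h_-.$$

In this stage the total decrease of $F$ is below $0.0095$, and $\dot F<0.0022$ for less than $1.52$ time units. So $\int\dot h_-<0.013$. With $y=T-t$, integration gives

$$H\le0.014+0.0445e^{0.05y}\le0.014+0.0445(1+0.05y+0.002y^2).$$

On the other hand, $dU_b/dh=-(m-b)\le-0.25$ and $h\le F-0.0044$. Hence

$$U_b\ge0.05957+0.25(0.8012-h)\ge0.0609+0.1975(1-\cos\omega y)\ge0.0609+0.0008y^2.$$

Therefore $U_b-H\ge0.0024-0.002225y+0.000711y^2$. This is positive, because its discriminant is negative.

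At $t=T+1$ we have $m-0.345<b<u$, $H<U_b<U(-0.345,m)$ and $0.39<w<1.4$. The solution is in the interior of $\mathcal T$. ∎

**Lemma 6 (capture).** *Suppose a solution stays in the strip with $|w|\le0.8$ on $[-11,1]$, and exits at $u=b$ at $t=1$. Then it lies in $\mathcal T$ at that time.*

*Proof.* On $[-8,1]$ let $v(t)=0.3-0.1\,[\min(t+4.7,0)]^2$. We have $h>0.28$ on this interval, and $h>0.48$ for $t\ge-6$. These bounds give $\ddot v+0.1\dot v>g(v)-h$.

At both ends $u>v$. At a negative minimum of $u-v$ we would have $\ddot u-\ddot v<g(u)-g(v)<0$, which is impossible. So $u\ge0.3$, and hence $r(u)\le-0.31$, on $[-4.7,1]$.

Put $h_1=h(1)\in[0.772,0.801]$. Then

$$h(1-\tau)\ge h_1+A[\cos\omega(1-\tau)-\cos\omega]-0.0016\tau.$$

Eq. (7) gives $p_1\le0.752-h_1/1.4$. At $t=1$ we also have $1\le m\le1.007$ and $0.0033<\dot m<0.005$. Thus $-0.02<q\le0.7362-h_1/1.4$. Finally,

$$U(-0.345,m)-U(b-m,m)\ge\int_{0.662}^b(g-h_1)\,du\ge0.088(0.9712-h_1)>\tfrac12(0.7362-h_1/1.4)^2.$$

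The last inequality holds at $h_1=0.772$ and at $h_1=0.801$, and hence between them by convexity. So $H<U(-0.345,m)$. ∎

*Proof of Theorem 2.* Lemma 5 gives one attractor. The symmetry $(u,p,w,t)\mapsto(-u,-p,-w,t+T/2)$ gives the other.

A crossing interval contains solutions that exit on either side at any prescribed later time. After a long stay in the strip, $|w|\le0.8$. By Lemma 6, a late exit at $b$ at a time $1+jT$ leads to the first attractor. By symmetry, a late exit at $-b$ at a time $1+T/2+jT$ leads to the second. So every interval $J_{s_0\ldots s_n}$ meets both basins.

The intersections $\bigcap_nJ_{s_0\ldots s_n}$ are disjoint for different sequences $s$. All but countably many are therefore single points, and each such point lies on the boundary of both basins. Removing countably many codes does not change the dimension of the sequence space. Eq. (12) and the slicing theorem then show that the common boundary has dimension at least $1+\nu$.

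Every disc of radius $\varepsilon$ whose centre is closer than $\varepsilon$ to this boundary meets both basins. Lower box dimension is at least Hausdorff dimension, so these centres have area at least $\varepsilon^{1-\nu+o(1)}$. Since $1-\nu<0.995$, the theorem follows. ∎

## CONCLUSIONS

The harvester has a horseshoe throughout $[0,1]\times[0.033,0.04]$, including all three cases tabulated in [2]. At $a_0=0.75$ these amplitudes lie in a window classified there as periodic. A chaotic invariant set thus coexists with the periodic response that was observed. At $(0,0.0396)$, the case with the smallest reported exponent, the fractality of the basin boundary is now proved.

The bound $\alpha\le0.995$ rules out a smooth boundary, but it is far from the numerical estimate $0.0521$. At $a_0=0.5$ and $a_0=1$ we have proved the horseshoe and a set of coded initial conditions of dimension greater than 1, but not that this set separates two basins. That would require extending Lemmas 5 and 6. The chaotic attractors at larger amplitudes and the average power are not treated here.
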